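\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}

\title{Symplectic Poles along Singularity Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bischoff and Witte asked whether a symplectic form on a hypersurface
algebroid can be singular along a compact hypersurface which is not a
mapping torus. We show that it can, in every even dimension at least four
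and for every pole order at least two. The ambient manifold may be taken
closed and simply connected, and the hypersurface connected, with no finite
cover fibring over the circle. The examples come from complex surfaces: the
link of any normal surface singularity whose resolution graph contains a
cycle occurs as such a hypersurface.
\end{abstract}

\section{Introduction}

The inverse of a symplectic form with a suitable pole along a hypersurface
$W$ is a Poisson structure whose rank drops by two on $W$. The leading
coefficient of the pole is a nowhere vanishing 1-form on $W$, whose kernel
is tangent to the symplectic leaves. In the best known cases this 1-form is
closed, and the topology of $W$ is severely restricted as a result.

For poles of higher order, the leading coefficient is in general closed only
with respect to a flat connection. Our purpose is to show that the resulting
freedom is enough to remove the restriction, even up to finite covers.

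\subsection{Logarithmic and $b^m$-symplectic forms}

Suppose that $W$ is compact and two-sided. Guillemin, Miranda and Pires
\cite{GMP} showed that a symplectic form with a logarithmic pole along $W$
induces a cosymplectic structure on $W$. In particular $W$ has a closed
1-form without zeros, and so it is a mapping torus by Tischler's theorem
\cite{Ti}. The same holds for the $b^m$-symplectic forms of Scott \cite{Sc},
which have a pole of order $m$ relative to a fixed jet of a defining
function of $W$. Conversely, Cavalcanti \cite{Ca} and Frejlich, Mart\'inez
Torres and Miranda \cite{FMM} produced poles by modifying a symplectic form
near a cosymplectic hypersurface.

\subsection{Forms on hypersurface algebroids}

The hypersurface algebroids of Bischoff, del Pino and Witte \cite{BPW} agree
locally with Scott's $b^m$-tangent bundles, but the preferred jets of
defining functions are allowed to have holonomy. Bischoff and Witte
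\cite{BW} studied symplectic forms on these algebroids. They observed that
the argument above then breaks down, and they asked whether there are
compact examples in which $W$ is not a mapping torus
(\cite{BW}, Question 8.1).

\subsection{Singularity links}

We answer this question affirmatively. Our hypersurfaces are obtained by
plumbing circle bundles over surfaces according to a negative definite
graph, as for the link of a complex surface singularity. A closed 1-form
positive on all the fibres would give a null vector of the intersection
matrix, and there is none. A flat connection, however, multiplies the
off-diagonal entries of the matrix by holonomy factors. When the graph
contains a cycle, the Perron--Frobenius theorem lets us tune the holonomy
until a positive null vector appears. This vector gives the leading
coefficient of the pole.

The outcome is Theorem \ref{main}: for all $n\geq2$ and $m\geq2$ there is an
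example of order $m$ on a closed simply connected $2n$-manifold, with $W$
connected and no finite cover of $W$ fibring over the circle. Both bounds
are sharp, since $m=1$ is the logarithmic case and $W$ consists of circles
when $n=1$.

Several ingredients have a history. Our leading coefficients define
transversely affine foliations, a class studied by Seke \cite{Se} and
Meigniez \cite{Me} among others. A similar multiplicative holonomy around
the graph of a graph manifold appears in the work of Rubinstein and Wang
\cite{RW} on immersed surfaces. Graph manifolds without fibred finite covers
were found by Luecke and Wu \cite{LW} and characterized by Neumann
\cite{Ne}; we include a proof of the case that we need. Our way of inserting
a pole is adapted from \cite{Ca} and \cite{FMM}.

\subsection{Organization of the paper}

Section \ref{secHS} recalls the definitions. In Section \ref{sectwisted} we
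show how a twisted cosymplectic structure gives rise to poles of every order
$m\geq 2$. We construct such structures on plumbed manifolds in Section
\ref{secplumb}, and we examine the finite covers of these manifolds in
Section \ref{seccovers}; at that point the question of Bischoff and Witte is
answered. The simply connected examples are built in Section
\ref{secclosed}, and Section \ref{secfinal} lists some questions.

\section{Hypersurface algebroids}\label{secHS}

We use the following local description of the objects of \cite{BPW} and
\cite{BW}. For us the order is always the order of vanishing of the
determinant of the anchor.

\begin{definition}
Let $W$ be a compact hypersurface without boundary in a manifold $M$. A
{\bf hypersurface algebroid of order $m$} for $(M,W)$ is a Lie algebroid
$A\to M$ whose anchor is an isomorphism over $M\setminus W$ and, near each
point of $W$, takes a frame of $A$ to
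\begin{equation}\label{frame}
z^m\frac{\partial}{\partial z},\ \frac{\partial}{\partial y_1},\ \dots,\
\frac{\partial}{\partial y_{\dim W}}
\end{equation}
for some coordinates $(z,y)$ in which $W=\{z=0\}$.
\end{definition}

The sections of $A$ are identified by the anchor with vector fields.
Conversely, a sheaf of vector fields which contains all vector fields off
$W$ and has local generators \eqref{frame} along $W$ is locally free and
involutive, so it defines a hypersurface algebroid.

\begin{definition}
An {\bf HS symplectic form of order $m$}, with hypersurface $W$, is a closed
nondegenerate section of $\wedge^2A^*$, where $A$ is a hypersurface
algebroid of order $m$ for $(M,W)$.
\end{definition}

Since closedness can be checked on a dense set, this is the same as a
symplectic form on $M\setminus W$ which extends to a smooth nondegenerate
section of $\wedge^2A^*$.

\begin{example}\label{product}
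If $M$ has an HS symplectic form with hypersurface $W$ and $N$ is a closed
symplectic manifold, the sum of the two forms is an HS symplectic form of
the same order on $M\times N$, with hypersurface $W\times N$.
\end{example}

\section{Twisted cosymplectic manifolds}\label{sectwisted}

In this section $W$ is a closed manifold of dimension $2n-1$, and
$k=m-1\geq1$.

\begin{definition}
A {\bf twisted cosymplectic structure} on $W$ consists of 1-forms
$\theta,\alpha$ and a 2-form $\beta$ such that
\begin{equation}\label{twisted}
d\theta=0,\qquad d\alpha=\theta\wedge\alpha,\qquad d\beta=0,
\end{equation}
and $\alpha\wedge\beta^{n-1}$ vanishes nowhere.
\end{definition}

For $\theta=0$ this is a cosymplectic structure. In general, wherever
$\theta=d\phi$ the form $e^{-\phi}\alpha$ is closed, so $\ker\alpha$ is a
transversely affine foliation.

\subsection{The model}

Let $I$ be a 1-manifold and $S\subset I$ a finite set. By a {\bf profile of
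order $k$} with poles $S$ we mean a smooth function
$\xi:I\setminus S\to\RR$ without critical points which, near each point of
$S$, equals $\pm x^{-k}$ for some coordinate $x$ centred at that point.

\begin{proposition}\label{model}
Let $(\theta,\alpha,\beta)$ be a twisted cosymplectic structure on $W$ and
$\xi$ a profile of order $k=m-1$. Then
$$\Omega_\xi=\beta+d(\xi\alpha)$$
is an HS symplectic form of order $m$ on $W\times I$, with hypersurface
$W\times S$.
\end{proposition}

\begin{proof}
Away from the poles $\Omega_\xi$ is closed, and by \eqref{twisted}
$$\Omega_\xi=\beta+(d\xi+\xi\theta)\wedge\alpha .$$
The second summand has square zero. The forms $\beta^n$ and
$\theta\wedge\alpha\wedge\beta^{n-1}$ vanish, being of degree $2n$ on $W$.
Hence
$$\Omega_\xi^n=n\,d\xi\wedge\alpha\wedge\beta^{n-1},$$
which has no zeros.

Near a pole, where $\xi=\pm x^{-k}$, consider the sheaf generated by
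$$x^m\frac{\partial}{\partial x}\qquad\text{and}\qquad
\tilde Y=Y+\frac{x}{k}\,\theta(Y)\frac{\partial}{\partial x},$$
with $Y$ ranging over the vector fields on $W$. Locally write
$\theta=d\phi$ and put $z=xe^{-\phi/k}$. Then $\tilde Yz=0$, and
$x^m\partial/\partial x$ is a nowhere vanishing multiple of
$z^m\partial/\partial z$. So the sheaf has generators \eqref{frame}, where
$y$ is any coordinate system on $W$, and it defines a hypersurface algebroid
$A$ of order $m$.

The form $\varepsilon=x^{-m}(x\theta-k\,dx)$ annihilates every $\tilde Y$
and takes the value $-k$ on $x^m\partial/\partial x$. Thus $\varepsilon$ and
a coframe of $W$ make up a frame of $A^*$. Now
$\Omega_\xi=\beta\pm\varepsilon\wedge\alpha$. This is a smooth section of
$\wedge^2A^*$, and its top power
$\pm n\,\varepsilon\wedge\alpha\wedge\beta^{n-1}$ vanishes nowhere.
\end{proof}

\begin{example}\label{circle}
For odd $k$ the circle has a profile with one pole, mapping the complement
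of the pole diffeomorphically onto $\RR$. For even $k$ it has a profile with
two poles, modelled on $x^{-k}$ and $-x^{-k}$, mapping each of the two
complementary arcs diffeomorphically onto $\RR$. So $W\times S^1$ has HS
symplectic forms of every order $m\geq2$, whose hypersurface is one copy of
$W$ for even $m$ and two copies for odd $m$.
\end{example}

\subsection{Inserting a pole}

\begin{proposition}\label{insert}
Let $W$ be a closed connected hypersurface in a symplectic manifold
$(X,\omega)$, and suppose that $\beta=\omega|_W$ is part of a twisted
cosymplectic structure $(\theta,\alpha,\beta)$.
\begin{itemize}
\item[(a)] For even $m\geq2$, the manifold $X$ has an HS symplectic form of
order $m$ with hypersurface $W$.
\item[(b)] For odd $m\geq3$, the same is true of the double of any compact
domain $X_-\subset X$ with boundary $W$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{model} with $\xi(x)=x$, the form $\beta+d(x\alpha)$ is
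symplectic on $W\times\RR$, and it restricts to $\beta$ on $W\times\{0\}$. A
neighbourhood of a hypersurface in a symplectic manifold is determined by
the restriction of the symplectic form \cite{Got}. We may therefore identify
a neighbourhood of $W$ in $X$ with $W\times(-\epsilon,\epsilon)$ in such a
way that $\omega=\beta+d(x\alpha)$.

In case (a), $k$ is odd, so $-x^{-k}$ is increasing on both sides of $0$,
with limit $+\infty$ from the left and $-\infty$ from the right. Choose
$\xi$ on $(-\epsilon,\epsilon)\setminus\{0\}$ with $\xi'>0$, equal to
$-x^{-k}$ near $0$ and to $x$ near $\pm\epsilon$. Replacing $\omega$ by
$\Omega_\xi$ on the neighbourhood gives the required form.

In case (b), after changing the signs of both $x$ and $\alpha$ if necessary,
we may assume that $X_-$ lies on the side $x\leq0$. The double contains
$W\times(-\epsilon,\epsilon)$, where its two halves are exchanged by
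$x\mapsto-x$. As $k$ is even, there is an even function $\xi$ with $\xi'>0$
on $(-\epsilon,0)$, equal to $x^{-k}$ near $0$ and to $x$ near $-\epsilon$.
Then $\Omega_\xi$ extends by $\omega$ over both halves.
\end{proof}

\section{Plumbed manifolds}\label{secplumb}

Let $\Gamma$ be a finite connected graph with at least one edge. Multiple
edges are allowed, but no edge joins a vertex to itself. Each vertex $i$
carries a genus $g_i\geq0$ and an Euler number $-b_i$. We write $h:i\to j$
for an oriented edge and $\bar h$ for its reverse, and we put
$$r=b_1(\Gamma),\qquad g=\sum_i g_i .$$
The {\bf intersection matrix} has diagonal entries $-b_i$, and its $(i,j)$
entry for $i\neq j$ is the number of edges joining $i$ and $j$. We call
$\Gamma$ {\bf negative definite} if this matrix is; in that case all $b_i$
are positive.

We need coordinates on the plumbed 3-manifold $W_\Gamma$. Let $\Sigma_i$ be
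a closed oriented surface of genus $g_i$ from which one open disc has been
removed for each $h$ starting at $i$, and let $u_h\in\RR/\ZZ$ be the
counterclockwise angle around that disc. Put $P_i=\Sigma_i\times\RR/\ZZ$,
with fibre coordinate $v$. Choose integers $n_h$ whose sum over the edges
starting at $i$ is $b_i$, and near the boundary torus labelled by $h$ set
\begin{equation}\label{vh}
v_h=v-n_hu_h .
\end{equation}
Extending $P_i$ over the discs by means of the trivializations $v_h$ gives
the circle bundle of Euler number $-b_i$. For each pair $\{h,\bar h\}$ take
a {\bf neck} $\TT^2\times[0,1]$, with two coordinate systems related by
\begin{equation}\label{glue}
(u_{\bar h},v_{\bar h},s_{\bar h})=(v_h,u_h,1-s_h).
\end{equation}
The manifold $W_\Gamma$ is obtained by attaching the end $s_h=0$ of each
neck to the torus labelled by $h$, matching the coordinates $(u_h,v_h)$. We
extend $s_h$ to a collar coordinate $s_h\leq0$ on $\Sigma_i$.

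\begin{lemma}\label{perron}
Suppose that $\Gamma$ is negative definite.
\begin{itemize}
\item[(a)] There are numbers $w_i>0$ with $\sum_{h:i\to j}w_j<b_iw_i$ for
every $i$.
\item[(b)] If $r\geq1$, there are numbers $a_i>0$ and real numbers
$t_h=-t_{\bar h}$ such that
\begin{equation}\label{balance}
\sum_{h:i\to j}e^{t_h}a_j=b_ia_i\qquad\text{for every }i.
\end{equation}
\end{itemize}
The sums run over all oriented edges starting at $i$.
\end{lemma}

\begin{proof}
Given numbers $t_h=-t_{\bar h}$, let $N(t)$ be the matrix whose $(i,j)$
entry is $b_i^{-1}$ times the sum of $e^{t_h}$ over the edges from $i$ to
$j$. It is nonnegative, and it is irreducible because $\Gamma$ is connected.
By the Perron--Frobenius theorem its spectral radius $\lambda(t)$ is an
eigenvalue with a positive eigenvector.

Let $D$ be the diagonal matrix with entries $b_i$. The intersection matrix
is $D(N(0)-1)$. If $w$ is the positive eigenvector of $N(0)$, negative
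definiteness gives $(\lambda(0)-1)\,w^TDw<0$. So $\lambda(0)<1$, which
proves (a).

For (b), choose an embedded oriented cycle in $\Gamma$, with vertices
$i_1,\dots,i_\ell$. Put $t_h=\tau$ on its edges, $t_h=-\tau$ on their
reverses, and $t_h=0$ elsewhere. The spectral radius of a nonnegative matrix
is at least any diagonal entry, so
$$\lambda(t)^\ell\geq\big(N(t)^\ell\big)_{i_1i_1}\geq
\frac{e^{\ell\tau}}{b_{i_1}\cdots b_{i_\ell}} .$$
Thus $\lambda$ is a continuous function of $\tau$ which is less than $1$ at
$\tau=0$ and tends to infinity. At a value of $\tau$ where it equals $1$,
the positive eigenvector satisfies \eqref{balance}.
\end{proof}

\begin{theorem}\label{forms}
If $\Gamma$ is negative definite and $r\geq1$, then $W_\Gamma$ has a twisted
cosymplectic structure $(\theta,\alpha,\beta)$. It may be chosen so that
$\alpha$ is positive on $\partial/\partial v$ in each $P_i$, and on both
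$\partial/\partial u_h$ and $\partial/\partial v_h$ in each neck.
\end{theorem}

\begin{proof}
Take $a_i$ and $t_h$ from Lemma \ref{perron}(b). By \eqref{balance}, the
numbers $e^{t_h}a_j-n_ha_i$ attached to the edges $h:i\to j$ starting at $i$
have sum zero. Hence there is a closed 1-form $\gamma_i$ on $\Sigma_i$ which
equals $(e^{t_h}a_j-n_ha_i)\,du_h$ near the boundary circle labelled by $h$,
for each such $h$. On $P_i$ put
$$\theta=0,\qquad\alpha=a_i\,dv+\gamma_i .$$
By \eqref{vh}, near the torus labelled by $h:i\to j$ we have
\begin{equation}\label{nearT}
\alpha=a_i\,dv_h+e^{t_h}a_j\,du_h .
\end{equation}
The forms $ds_h\wedge du_h$ on the collars of $\Sigma_i$ all induce the same
orientation. We extend them to a nowhere vanishing 2-form on $\Sigma_i$ and
let $\beta$ be its pullback to $P_i$. Then \eqref{twisted} holds on $P_i$,
and $\alpha\wedge\beta=a_i\,dv\wedge\beta$ has no zeros.

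Now fix a smooth function $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to
$1$ near $1$. For each neck choose one of its two orientations $h:i\to j$,
write $\chi=\chi(s_h)$, and put
\begin{align*}
\theta&=-t_h\,d\chi,\\
\alpha&=e^{-t_h\chi}\,(a_i\,dv_h+e^{t_h}a_j\,du_h),\\
\beta&=ds_h\wedge\big((1-\chi)\,du_h-\chi\,dv_h\big).
\end{align*}
These forms satisfy \eqref{twisted}, and near $s_h=0$ they continue the
forms on $P_i$. Near $s_h=1$, using \eqref{glue}, they become
$$\theta=0,\qquad
\alpha=a_j\,dv_{\bar h}+e^{t_{\bar h}}a_i\,du_{\bar h},\qquad
\beta=ds_{\bar h}\wedge du_{\bar h},$$
so by \eqref{nearT} they also continue the forms on $P_j$. Finally,
$$\alpha\wedge\beta=e^{-t_h\chi}\big((1-\chi)a_i+\chi e^{t_h}a_j\big)\,
ds_h\wedge du_h\wedge dv_h$$
has no zeros. The positivity statements can be read off from the formulas
for $\alpha$.
\end{proof}

The link of a normal complex surface singularity is the manifold $W_\Gamma$
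of the dual graph of a resolution whose exceptional curves are smooth and
cross normally, and this graph is negative definite \cite{Mu}. Together with
Example \ref{circle}, this gives:

\begin{corollary}\label{links}
Let $W$ be the link of a normal surface singularity whose resolution graph
is not a tree. For every $m\geq2$, the manifold $W\times S^1$ has an HS
symplectic form of order $m$ whose hypersurface consists of one copy of $W$
if $m$ is even, and of two copies if $m$ is odd.
\end{corollary}

\section{Finite covers}\label{seccovers}

If a closed connected manifold fibres over the circle, its fundamental group
maps onto $\ZZ$ with finitely generated kernel. We now exclude this for the
finite covers of $W_\Gamma$. The statement belongs to the theory of
\cite{LW} and \cite{Ne}.

\begin{theorem}\label{nofibre}
Suppose that $\Gamma$ is negative definite, $r\geq1$, and $r+2g\geq2$. Then
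no subgroup of finite index in $\pi_1(W_\Gamma)$ maps onto $\ZZ$ with
finitely generated kernel.
\end{theorem}

Let $\hat W\to W_\Gamma$ be a finite connected cover. We call the components
of the preimages of the $P_i$ {\bf pieces}. Since the fibre is central in
$\pi_1(P_i)$, all orbits of the lift of $\partial/\partial v$ to a piece $P$
have the same period. So $P$ is a principal circle bundle over a finite
cover of $\Sigma_i$.

\begin{lemma}\label{vanish}
Every class $c\in H^1(\hat W,\RR)$ vanishes on the fibres and on the
boundary tori of all pieces.
\end{lemma}

\begin{proof}
For a piece $P$, let $\varphi(P)$ be the value of $c$ on a fibre divided by
the period. Suppose that $P$ covers $P_i$ with degree $d$. Let $T$ be a
boundary torus of $P$, covering the torus labelled by $h:i\to j$ with degree
$d_T$, and let $P_T$ be the piece at the other end of the lifted neck
attached to $T$. The class $c|_T$ is represented by a constant combination
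of $du_h$ and $dv_h$. By \eqref{glue}, the fibre directions of $P$ and $P_T$
are $\partial/\partial v_h$ and $\partial/\partial u_h$, so
\begin{equation}\label{cT}
c|_T=\big[\varphi(P_T)\,du_h+\varphi(P)\,dv_h\big].
\end{equation}
The closed form $dv$ is defined on all of $P$ and equals $dv_h+n_h\,du_h$ on
$T$. Applying Stokes' theorem to $c\wedge dv$, we obtain
$$\sum_T d_T\big(\varphi(P_T)-n_h\varphi(P)\big)=0 .$$
For each $h$, the degrees of the tori lying over it add up to $d$. Hence
\begin{equation}\label{mean}
b_i\,\varphi(P)=\sum_T\frac{d_T}{d}\,\varphi(P_T).
\end{equation}

Take the numbers $w_i$ of Lemma \ref{perron}(a), and choose $P$ so that the
ratio $\mu=|\varphi(P)|/w_i$ is as large as possible. Then \eqref{mean}
gives
$$\mu\,b_iw_i\leq\mu\sum_{h:i\to j}w_j ,$$
which forces $\mu=0$. So $\varphi$ vanishes identically, and by \eqref{cT}
so does every $c|_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nofibre}]
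Suppose that $c:\pi_1(\hat W)\to\ZZ$ is surjective with finitely generated
kernel. In $\hat W$, collapse to a point each fibre of each piece and each
torus $\{s_h=\text{const}\}$ in each lifted neck, including its two ends.
The quotient $Y$ consists of closed oriented surfaces $F_P$, one for each
piece, joined by arcs according to a connected graph $\hat\Gamma$. By van
Kampen's theorem, $\pi_1(Y)$ is the quotient of $\pi_1(\hat W)$ by the
normal subgroup generated by the fibres and by the fundamental groups of the
tori. By Lemma \ref{vanish}, $c$ descends to a surjection
$\pi_1(Y)\to\ZZ$. Its kernel is a quotient of $\ker c$, so it is finitely
generated.

The space $Y$ is homotopy equivalent to the wedge of the surfaces $F_P$ and
$\hat r=b_1(\hat\Gamma)$ circles. Let $Y'$ be this wedge with the 2-spheres
left out. It has the same fundamental group, and
$$\chi(Y')=1-\hat r-\sum_{\operatorname{genus}F_P\geq1}
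\big(2\operatorname{genus}F_P-1\big).$$
The projection $W_\Gamma\to\Gamma$ is surjective on fundamental groups and
$\hat W\to W_\Gamma$ is finite, so $H^1(\Gamma,\RR)\to H^1(\hat W,\RR)$ is
injective. This map factors through $H^1(\hat\Gamma,\RR)$, whence
$\hat r\geq r$. If $P$ lies over $P_i$, then $F_P$ maps with nonzero degree
to a closed surface of genus $g_i$, so its genus is at least $g_i$. By
hypothesis, either $r\geq2$, or $r=1$ and some $g_i\geq1$. In both cases
$\chi(Y')<0$.

On the other hand, let $\tilde Y'$ be the infinite cyclic cover defined by
$c$. Its rational cellular chains form a complex of free modules over
$\QQ[\ZZ]$, so $\chi(Y')$ is the alternating sum of the ranks of the modules
$H_q(\tilde Y',\QQ)$ for $q=0,1,2$. Since $\tilde Y'$ is connected and has
finitely generated fundamental group, $H_0$ and $H_1$ are finite dimensional
over $\QQ$ and have rank zero. Therefore $\chi(Y')\geq0$, a contradiction.
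\end{proof}

\begin{example}\label{first}
Let $\Gamma$ have two vertices of genus $0$ and Euler number $-4$, joined by
three edges. Its intersection matrix has eigenvalues $-1$ and $-7$, and
$r=2$. By Theorem \ref{forms} and Example \ref{circle}, the closed manifold
$W_\Gamma\times S^1$ has an HS symplectic form of order $2$ with
hypersurface $W_\Gamma$. By Theorem \ref{nofibre}, $W_\Gamma$ is not a
mapping torus. This already answers Question 8.1 of \cite{BW}.
\end{example}

\begin{remark}
The hypothesis $r+2g\geq2$ cannot simply be dropped. If $\Gamma$ is a single
cycle with all $g_i=0$, as for a cusp singularity, then $W_\Gamma$ is a
torus bundle over the circle.
\end{remark}

\section{Simply connected examples}\label{secclosed}

We now find the manifolds $W_\Gamma$ inside symplectic 4-manifolds, in a
position to which Proposition \ref{insert} applies.

\begin{definition}
A {\bf configuration} in a symplectic 4-manifold $(X,\omega)$ is a connected
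union $C$ of at least two closed connected embedded symplectic surfaces
$C_i$ which meet transversally and positively, with no triple points. Its
graph has a vertex for each $C_i$, labelled by the genus and the
self-intersection number, and an edge for each double point.
\end{definition}

We use the standard form of a neighbourhood of a configuration. It results
from making the surfaces symplectically orthogonal (\cite{Gom}, Lemma 2.3)
and applying the neighbourhood theorem for orthogonal configurations (see
\cite{GS} and Section 5 of \cite{Mc}).

\begin{lemma}\label{standard}
After an isotopy of the surfaces which is supported near the double points
and creates no new intersections, the following holds. Each $C_i$ has a
neighbourhood with a hamiltonian circle action which fixes $C_i$ and rotates
its normal planes with weight one, with moment map $\rho_i\geq0$ vanishing
exactly on $C_i$. Each point of $C_i\cap C_j$ has a Darboux chart
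$(z_1,z_2)$ in which $\rho_i=\pi|z_1|^2$ and $\rho_j=\pi|z_2|^2$.
\end{lemma}

\begin{proposition}\label{embed}
Let $C$ be a configuration in $(X,\omega)$, in the form given by Lemma
\ref{standard}, whose graph $\Gamma$ is negative definite with $r\geq1$.
Then $C$ has a regular neighbourhood with boundary $W\cong W_\Gamma$ such
that $\omega|_W$ is part of a twisted cosymplectic structure.
\end{proposition}

\begin{proof}
For small $\delta>0$ choose a smooth function $f$ on $[0,\infty)$ with
$f'<0$ on $[0,\delta)$, $f=0$ on $[\delta,\infty)$, and $f(\delta/2)=1$. Put
$H=\sum_if(\rho_i)$, each term being extended by zero. The set $\{H\geq1\}$
is the union of the disc bundles $\{\rho_i\leq\delta/2\}$ with its corners
rounded. Let $W=\{H=1\}$ be its boundary.

The part of $W$ where only the term $f(\rho_i)$ is nonzero is the circle
bundle $\{\rho_i=\delta/2\}$ over the complement of some discs in $C_i$. We
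identify it with $P_i$, so that the generator $V_i$ of the circle action is
$\partial/\partial v$. The rest of $W$ lies in the Darboux charts. In the
chart belonging to $h:i\to j$, it is the product of a torus and the arc
$$f(\rho_i)+f(\rho_j)=1,\qquad\delta/2\leq\rho_i,\rho_j\leq\delta .$$
This is a neck, with $2\pi v_h=\arg z_1$ and $2\pi u_h=\arg z_2$, and on it
$V_i=\partial/\partial v_h$ and $V_j=\partial/\partial u_h$. The Euler
number of the normal bundle of $C_i$ is its self-intersection number, so we
have identified $W$ with $W_\Gamma$.

The kernel of $\omega|_W$ is spanned by the hamiltonian vector field of $H$,
which up to an overall sign is $\sum_i|f'(\rho_i)|\,V_i$. On $P_i$ this is a
positive multiple of $\partial/\partial v$. On a neck it is a combination of
$\partial/\partial u_h$ and $\partial/\partial v_h$ with nonnegative
coefficients, not both zero. The form $\alpha$ of Theorem \ref{forms} is
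therefore positive on it, so $\alpha\wedge\omega|_W$ has no zeros. Thus
$(\theta,\alpha,\omega|_W)$ is twisted cosymplectic.
\end{proof}

\begin{theorem}\label{main}
For all $n\geq2$ and $m\geq2$ there is a closed simply connected manifold
$M$ of dimension $2n$ with an HS symplectic form of order $m$, whose
hypersurface $W$ is connected and two-sided, such that no finite cover of
$W$ is homotopy equivalent to a closed manifold fibring over the circle. For
even $m$ one may take
$$M=\big(\CP^2\,\#\,27\,\overline{\CP}{}^2\big)\times\CP^{n-2}.$$
\end{theorem}

\begin{proof}
In $\CP^2$ take a line and a smooth quartic which meet transversally in four
points. Blow up $6$ further points on the line and $21$ on the quartic, and
give the resulting surface $X$ a K\"ahler form. The two proper transforms
have self-intersection $-5$, and they form a configuration $C$ with
intersection matrix
$$\begin{pmatrix}-5&4\\4&-5\end{pmatrix}.$$
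Its graph is negative definite, with $r=3$ and $g=3$. Put $C$ in standard
form, let $W$ be given by Proposition \ref{embed}, and let $X_-$ be the
closure of the complement of the regular neighbourhood.

The domain $X_-$ is simply connected. Indeed, it is a deformation retract of
$X\setminus C$. Since $X$ is simply connected, $\pi_1(X\setminus C)$ is
normally generated by meridians of the two surfaces. For each surface there
is an exceptional sphere which meets it transversally in one point and is
otherwise disjoint from $C$, so both meridians are trivial. As $W$ is
connected, the double of $X_-$ is simply connected too.

Let $M_0$ be $X$ if $m$ is even, and the double of $X_-$ if $m$ is odd. By
Proposition \ref{insert}, $M_0$ has an HS symplectic form of order $m$ with
hypersurface $W$. By Example \ref{product}, $M=M_0\times\CP^{n-2}$ has one
with hypersurface $W\times\CP^{n-2}$. The fundamental group of this
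hypersurface is $\pi_1(W_\Gamma)$, and Theorem \ref{nofibre} completes the
proof.
\end{proof}

After blowing up, such hypersurfaces occur in every closed symplectic
4-manifold.

\begin{corollary}
Every closed connected symplectic 4-manifold has a blow-up which carries,
for every even $m\geq 2$, an HS symplectic form of order $m$ whose
hypersurface is connected and has no finite cover fibring over the circle.
\end{corollary}

\begin{proof}
After perturbing and rescaling, we may assume that the symplectic class is
integral. Two regular members of a Lefschetz pencil of high degree \cite{Do}
form a configuration with $p\geq3$ double points, in which both surfaces
have self-intersection $p$. Blowing up $2p+1$ other points on each of them
changes the self-intersections to $-(p+1)$. The graph is then negative
definite with $r=p-1\geq2$. Now apply Propositions \ref{embed} and
\ref{insert}(a) and Theorem \ref{nofibre}.
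\end{proof}

\section{Final remarks and questions}\label{secfinal}

We have not determined exactly which manifolds occur as hypersurfaces of HS
symplectic forms. Here are two cases which our construction does not reach.

\subsection{Trees}
If $\Gamma$ is a tree, every matrix $N(t)$ in the proof of Lemma
\ref{perron} is conjugate to $N(0)$ by a diagonal matrix, so \eqref{balance}
has no positive solution for a negative definite graph. When some $g_i$ is
positive, however, $W_\Gamma$ has flat line bundles which do not come from
the graph. Which singularity links with such graphs occur?

\subsection{Hyperbolic hypersurfaces}
By Agol's theorem \cite{Ag}, every closed hyperbolic 3-manifold has a finite
cover which fibres over the circle, so the conclusion of Theorem \ref{main}
cannot hold for a hyperbolic $W$ of dimension three. One may still ask which
non-fibred hyperbolic 3-manifolds carry twisted cosymplectic structures. By
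Example \ref{circle}, each of them would be a component of the hypersurface
of an HS symplectic form of every order $m\geq2$.

\end{document}
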